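# Counting circuit double covers of planar cubic graphs by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hušek and Šámal proved that every connected bridgeless planar cubic multigraph on $n$ vertices has at least $(5/2)^{(n-2)/4}$ circuit double covers. The two known proofs rely on a computer, one through linear programs and the other through the Four Colour Theorem. We give a short, self-contained proof that needs neither. We also give a direct proof, in a few lines, of their bound $2^{n/2-1}$ for 3-edge-colourable cubic graphs.

## 1. Introduction

Graphs are finite and may have parallel edges. A *circuit* is a connected 2-regular subgraph. A *circuit double cover*, or simply a *cover*, is a multiset of circuits such that every edge lies in exactly two of them. Let $\nu(G)$ be the number of covers of $G$. The main theorem of Hušek and Šámal [1] is the following.

**Theorem 1.** *Every connected bridgeless planar cubic graph $G$ on $n$ vertices satisfies*
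$$\nu(G)\ \ge\ (5/2)^{(n-2)/4}.$$

Connectedness is implicit in [1]. It is needed, as two disjoint triple edges have only one cover.

### Previous proofs

We know of two.

1. The proof in [1] is an induction that removes small cuts and faces of length 4 or 5. The difficulty lies in the faces. To handle them, the authors develop a linear representation of covers of multipoles, convert the required inequalities into linear programs, generate these programs by computer, and exhibit dual solutions. The program for a 4-face already has 33 variables.

2. In [2], the same authors prove the tight bound $\nu(G)\ge 2^{n/2-1}$ for 2-connected 3-edge-colourable cubic graphs. They count solutions of the linear system from OpenAI's proof of the cycle double cover conjecture (see [3]). This implies Theorem 1, with a better bound, once one knows that bridgeless planar cubic graphs are 3-edge-colourable. That statement is equivalent to the Four Colour Theorem [4].

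### What is new

The bounds are not new; the contribution is their proofs.

Sections 2 and 3 prove Theorem 1 from scratch, with no computer, no linear representation, no linear programming and no colouring theorem. They use only Euler's formula and standard consequences of the Jordan curve theorem. To our knowledge, this is the first proof that can be checked entirely by hand.

We keep the induction scheme and the smaller graphs of [1]. The new part is a direct proof of the face inequalities (Lemma 2). Planarity leaves only three ways for a cover of a smaller graph to meet a 4-face, and seven for a 5-face. In each case we write down enough covers of the original graph. Rerouting a cover along a short circuit is a familiar idea from existence proofs [5, 6], and the construction in Case 3 below is a version of the flower construction of [1].

Section 4 is independent of the rest. It proves the bound of [2] without the linear system, and so also shortens the route through the Four Colour Theorem.

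## 2. Short faces

We use the following observation throughout.

> $(*)$ In any cover, any two edges at a vertex of degree 3 lie together in exactly one circuit.

Indeed, if the three pairs of edges are used $x$, $y$ and $z$ times, then $x+y=y+z=z+x=2$.

**Lemma 2.** *Let $G$ be a loopless plane cubic graph with a face bounded by a chordless circuit $F$ of length $k\in\{4,5\}$. Call the vertices of $F$ in order $1,\dots,k$, read modulo $k$. Let $e_i$ be the edge of $F$ joining $i$ and $i+1$, and let $G_i=G-\{e_{i-1},e_{i+1}\}$. Then*
$$\nu(G)\ge \tfrac54\bigl(\nu(G_1)+\nu(G_2)\bigr)\quad\text{if }k=4,
\qquad
\nu(G)\ge \tfrac12\sum_{i=1}^5\nu(G_i)\quad\text{if }k=5.$$

*Proof.* When $k=4$, we consider $G_i$ only for $i=1,2$. The *arc* $[a,b]$ is the path $a,a+1,\dots,b$ in $F$.

**Traces.** Given a cover of $G$ or of some $G_i$, delete the edges of $F$ from each of its circuits and discard isolated vertices. The multiset of remaining components is the *trace* of the cover. It consists of circuits disjoint from $F$, and of *ears*: paths that meet $F$ exactly in their two ends.

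Exactly two ears end at each vertex of $F$. They are different paths, by $(*)$ applied to the neighbour outside $F$. The pairs of ends of the ears therefore form a 2-regular multigraph on $\{1,\dots,k\}$, which we call the *pattern*.

Fix the trace $\tau$ of a cover of some $G_i$. Let

- $s$ be the number of pairs $(i,\mathcal C)$ where $\mathcal C$ is a cover of $G_i$ with trace $\tau$;
- $t$ be the number of covers of $G$ with trace $\tau$.

By summing over $\tau$, it suffices to prove
$$t\ge \tfrac54 s\quad (k=4),\qquad\qquad t\ge \tfrac12 s\quad (k=5). \tag{1}$$

**The possible patterns.** Consider a cover of $G_1$. What remains of $F$ in $G_1$ is the edge $e_1$ and the arc $[3,k]$. If $k=4$, exactly two circuits meet this arc, both in $[3,4]$. If $k=5$, then by $(*)$ exactly three circuits meet it, in $[3,4]$, $[4,5]$ and $[3,5]$ respectively.

Take one of these circuits, with arc $[a,b]$. If it avoids $e_1$, it gives one ear, with ends $ab$. If it contains $e_1$, it gives two disjoint ears from $\{1,2\}$ to $\{a,b\}$. These lie on the same side of $F$, because $F$ bounds a face, so their ends cannot alternate around $F$. Hence their ends are $2a$ and $b1$. Any other circuit through $e_1$ gives one ear, with ends $12$.

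At most two circuits contain $e_1$, so the following list is complete. Patterns are written as unions of cycles.

| Row | $k$ | Arcs whose circuits contain $e_1$ | Ends of the ears | Pattern | Covers per trace |
|---|---|---|---|---|---|
| 1 | 4 | none | 12, 12, 34, 34 | (12)(34) | 1 |
| 2 | 4 | $[3,4]$, $[3,4]$ | 23, 41, 23, 41 | (23)(41) | ≤ 2 |
| 3 | 4 | $[3,4]$ | 12, 23, 41, 34 | (1234) | 1 |
| 4 | 5 | none | 12, 12, 34, 45, 35 | (12)(345) | 1 |
| 5 | 5 | $[3,4]$, $[3,5]$ | 23, 41, 23, 51, 45 | (23)(451) | ≤ 2 |
| 6 | 5 | $[4,5]$, $[3,5]$ | 24, 51, 23, 51, 34 | (51)(234) | ≤ 2 |
| 7 | 5 | $[3,4]$ | 12, 23, 41, 45, 35 | (12354) | 1 |
| 8 | 5 | $[4,5]$ | 12, 24, 51, 34, 35 | (12435) | 1 |
| 9 | 5 | $[3,4]$, $[4,5]$ | 23, 41, 24, 51, 35 | (14235) | 1 |
| 10 | 5 | $[3,5]$ | 12, 23, 51, 34, 45 | (12345) | 1 |

The last column counts the covers of $G_1$ having the same trace as the given one. To verify it, note that the trace determines the row, and the row says how the ears are assembled into circuits. The only possible freedom is to exchange two ears with the same ends in rows 2, 5 and 6.

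The table for $G_i$ is obtained by *rotation*, that is, by adding $i-1$ to every label.

**Winding.** Direct each cycle of the pattern in the order written. If an ear is directed from $a$ to $b$, form the circuit consisting of that ear and the arc $[a,b]$.

One of these arcs starts and one ends at each vertex of $F$. So all edges of $F$ lie in the same number $w$ of arcs. Looking at $e_k$, we see that $w$ is the number of steps $a\to b$ with $a>b$, including the closing step of each cycle. By the table, $w=1$ in rows 3 and 10, and $w=2$ in every other row. Rotation does not change $w$.

Take these circuits and the circuits of $\tau$, and add $F$ itself if $w=1$. The result is a cover of $G$ with trace $\tau$, which we call a *winding cover*. In particular, $t\ge1$.

We now prove (1) in three cases, according to the pattern of $\tau$.

**Case 1: the pattern is a rotation of one in rows 7–9.** The patterns in rows 7 and 8 each contain three of the five pairs $\{j,j+1\}$, and the pattern in row 9 contains two. So each has five distinct rotations, and row 9 is not a rotation of row 7 or 8. Hence $s\le2\le 2t$.

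**Case 2: the pattern is disconnected.** The two ears of a 2-cycle of the pattern can be directed in two ways, and these give different winding covers.

If $k=4$, the pattern belongs to row 1 for one of $G_1,G_2$ and to row 2 for the other. So $s\le3$, while $t\ge4$.

If $k=5$, each of rows 4–6 fits the pattern for exactly one $i$, so $s\le1+2+2=5$. There are two winding covers, and neither contains $F$. This proves (1) unless $s=5$. In that event, some $G_i$ has a cover with trace $\tau$ belonging to row 5. One of its circuits, $C$, contains all three edges of $F$ that remain in $G_i$. Replace $C$ by $F$ and the circuits of the symmetric difference $C\mathbin\triangle F$. This covers the two deleted edges twice, and changes neither the other multiplicities nor the trace. We obtain a third cover of $G$, so $t\ge3$.

**Case 3: the pattern is $(12\dots k)$.** Let $P_j$ be the ear with ends $j$ and $j+1$. Let $J$ be the set of indices $i$ for which $G_i$ has a cover with trace $\tau$. By rows 3 and 10, $s=|J|$. For $i\in J$, the ears $P_{i-1}$ and $P_{i+1}$ come from a single circuit, so they are vertex-disjoint.

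Suppose that the ears are partitioned into three classes, each consisting of vertex-disjoint ears. For each class, form a circuit from $F$ by replacing $e_j$ with $P_j$ for every $P_j$ in the class. These three circuits use each ear once and each edge of $F$ twice. With the circuits of $\tau$, they form a cover of $G$ with trace $\tau$. Different partitions give different covers. None of them is the winding cover, in which the $k$ ears lie in $k$ different circuits.

If $k=4$, each $i\in J$ gives such a partition, namely
$$\{P_{i-1},P_{i+1}\},\quad\{P_i\},\quad\{P_{i+2}\}.$$
Since $s\le2$, we get $t\ge1+s\ge\frac54s$.

If $k=5$, each consecutive pair $i,i+1\in J$ gives such a partition, namely
$$\{P_{i-1},P_{i+1}\},\quad\{P_i,P_{i+2}\},\quad\{P_{i+3}\}.$$
A proper subset of $\mathbb Z_5$ consists of at most two runs of consecutive elements. So $J$ always contains at least $s-2$ consecutive pairs, and $t\ge\max(1,s-1)\ge s/2$. ∎

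## 3. Proof of Theorem 1

Put $c=(5/2)^{1/4}$. We prove $\nu(G)\ge c^{\,n-2}$ by induction on $n$. Note that $G$ has no loops, since a loop in a cubic graph forces a bridge.

If $n=2$, then $G$ is a triple edge, and its three 2-circuits form a cover. If $n=4$, then $G$ is $K_4$ or a 4-circuit with two opposite edges doubled. The first graph is covered by its four triangles, and also by its three 4-circuits. The second is covered by its two 2-circuits together with a pair of 4-circuits, which can be chosen in two ways. As $2>c^2$, we may assume $n\ge6$.

Call an edge cut *nontrivial* if each side has at least two vertices.

**Suppose that $G$ has a nontrivial cut with three edges.** Each side is connected, because each of its components is incident with at least two edges of the cut. Contracting one side or the other gives smaller connected bridgeless planar cubic graphs $G'$ and $G''$, whose orders satisfy $n'+n''=n+2$.

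Take a cover of each. By $(*)$, each pair of cut edges lies in exactly one circuit of each cover. Splice these two circuits together, for each of the three pairs, and keep all other circuits. This gives a cover of $G$, from which the two original covers are recovered by contraction. Therefore
$$\nu(G)\ge\nu(G')\,\nu(G'')\ge c^{\,n'+n''-4}=c^{\,n-2}.$$

**Suppose that $G$ has no such cut.** Then it has no cut with two edges either. Indeed, those two edges would be disjoint, since $G$ is bridgeless. Moving an end of one of them from a side with at least three vertices to the other side would give a nontrivial cut with three edges.

So every nontrivial cut has at least four edges. In particular, $G$ has no circuit of length 2 or 3, since at most three edges would leave its vertex set.

Embed $G$ in the plane. A connected bridgeless cubic graph has no cut vertex, so every face is bounded by a circuit. By Euler's formula there are $n/2+2$ faces, and their lengths sum to $3n$. Hence some face has length 4 or 5. Its boundary is chordless, as $G$ has no circuit of length at most 3. Thus Lemma 2 applies.

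Each $G_i$ arises by deleting two disjoint edges. This removes at most one edge at each vertex, and at most two edges from each nontrivial cut. So every cut retains at least two edges, and $G_i$ is connected and bridgeless. Suppressing its four vertices of degree 2 gives a connected bridgeless planar cubic graph on $n-4$ vertices with the same number of covers. By induction, $\nu(G_i)\ge c^{\,n-6}$. For either face length, Lemma 2 now gives
$$\nu(G)\ge\tfrac52\,c^{\,n-6}=c^{\,n-2}. \qquad ∎$$

## 4. A direct proof for 3-edge-colourable graphs

Constructing a cover from a 3-edge-colouring and an even subgraph is classical (see [6]). The resulting covers are the ones counted in [2]. They can be counted directly, as cosets.

**Theorem 3** (Hušek and Šámal [2])**.** *Every connected 3-edge-colourable cubic graph $G$ on $n$ vertices satisfies $\nu(G)\ge2^{n/2-1}$.*

*Proof.* The edge sets with all degrees even form the cycle space of $G$. It has dimension $n/2+1$ over $\mathbb F_2$, with symmetric difference as addition. The empty set and the complements of the three colour classes form a 2-dimensional subspace $K$. Every edge lies in exactly two members of $K$, and hence in exactly two members of any coset $X+K$. Splitting the members of a coset into their circuits therefore gives a cover. There are $2^{n/2-1}$ cosets, so it remains to show that their covers are different.

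Suppose that $X+K$ and $X'+K$ give the same cover. At any vertex, the four members of $K$ restrict to the four even subsets of the three incident edges. So we may choose the representatives $X$ and $X'$ to agree on the edges at some vertex.

Suppose they agree at a vertex $u$, and let $uv$ be an edge. Choose $Z\in K$ with $uv\in X+Z$. The circuits of $X+Z$ and $X'+Z$ through $u$ belong to the same cover and use the same two edges at $u$. By $(*)$ they coincide. They pass through $v$, so $X$ and $X'$ also agree at $v$. Since $G$ is connected, $X=X'$. ∎
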